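# Markov traces on the Hecke algebra of an arbitrary Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck and Lambropoulou classified the Markov traces on the Iwahori–Hecke algebras of type $B$. We classify them for every Coxeter group, with arbitrary unequal parameters, over every commutative ring, and for every family of parabolic Markov conditions. A Markov trace is freely determined by its values on the conjugacy classes that cannot be destabilized. Imposing no Markov conditions gives the basis theorem for the cocenter of the Hecke algebra of any Coxeter group. This removes the crystallographic and equal-parameter hypotheses from a recent theorem of He and Schremmer.

## 1. Introduction

### 1.1. Previous results

Ocneanu's theorem says that the tower of Hecke algebras of type $A$ has a unique normalized Markov trace with a given parameter [J]. Geck and Lambropoulou proved that in type $B$ such traces are freely determined by a sequence of values $y_1,y_2,\dots$ [GL, Theorem 4.3]. Geck treated type $D$ [Ge], and Kihara studied the dihedral groups (see [Ro]). Tolmachov and Zhylinskyi gave new constructions in types $B$ and $D$ [TZ].

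Gomi defined a Markov condition for every finite Coxeter group and constructed one trace satisfying it [Go]. Geometric and categorical constructions are due to Webster–Williamson, Lasy and Rouquier [WW, Ro]. These works do not determine all such traces. For the tower $E_n$, Green proved existence and uniqueness on the Temperley–Lieb quotients [Gr].

The classification in [GL] rests on a description of *all* traces, that is, on a basis of the cocenter $H/[H,H]$. Such a basis is known for finite groups [GP], affine groups [HN] and right-angled groups [NPRS]. Marquis's theorem gives a spanning set in general [M1]. He and Schremmer proved its linear independence for crystallographic Coxeter groups with a single parameter [HS].

### 1.2. The theorem

Let $(W,S)$ be a Coxeter system, where $S$ may be infinite, and let $A$ be a commutative ring. Fix elements
$$\lambda_s\in A,\qquad \mu_s\in A^\times,\qquad z_s\in A\qquad(s\in S),$$
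each depending only on the conjugacy class of $s$. The Hecke algebra $H$ has generators $T_s$ satisfying the braid relations and
$$T_s^2=\lambda_sT_s+\mu_s.$$
It has the standard basis $(T_w)_{w\in W}$. For $K\subset S$, let $W_K$ and $H_K$ be the standard parabolic subgroup and subalgebra.

A **Markov datum** is any set $\mathcal P$ of pairs $(K,r)$ with $K\subset S$ and $r\in S\setminus K$. A **Markov trace** for $\mathcal P$ is an $A$-linear map $\tau:H\to A$ such that
$$\tau(hh')=\tau(h'h)\quad(h,h'\in H),$$
$$\tau(hT_r)=z_r\tau(h)\quad\big((K,r)\in\mathcal P,\ h\in H_K\big).$$
It is **normalized** if $\tau(1)=1$. Markov traces are the linear forms on the module
$$M=H\Big/\Big([H,H]+\sum_{(K,r)\in\mathcal P}H_K\,(T_r-z_r)\Big).$$

Call a conjugacy class of $W$ **reducible** if it meets $W_Kr$ for some $(K,r)\in\mathcal P$, and **primitive** otherwise. Choose an element $w_{\mathcal O}$ of minimal length in each class $\mathcal O$.

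**Theorem 1.** *The $A$-module $M$ is free. The images of the $T_{w_{\mathcal O}}$, for $\mathcal O$ primitive, form a basis that is independent of the choices. The expansion of $T_w$ in this basis involves only classes with $\ell(w_{\mathcal O})\le\ell(w)$.*

*In particular, for every family $(y_{\mathcal O})$ in $A$ indexed by the primitive classes, there is a unique Markov trace with $\tau(T_{w_{\mathcal O}})=y_{\mathcal O}$ for all primitive $\mathcal O$.*

The class $\{1\}$ is always primitive, so normalized Markov traces always exist. Three choices of $\mathcal P$ show what is new.

1. **Towers.** Let $S=S_1\sqcup\{s_1,s_2,\dots\}$, where the $s_i$ form a path of type $A$ and only $s_1$ may be joined to $S_1$. Put $S_n=S_1\cup\{s_1,\dots,s_{n-1}\}$ and $\mathcal P=\{(S_n,s_n):n\ge1\}$. In types $A$, $B$ and $D$, Theorem 1 gives the classifications of Ocneanu, Geck–Lambropoulou and Geck. It applies equally to every other such tower, including $E_6\subset E_7\subset E_8\subset E_9\subset\cdots$.
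2. **Gomi's condition.** For $\mathcal P=\{(S\setminus\{s\},s):s\in S\}$, it classifies all Markov traces in Gomi's sense, for finite and infinite $W$.
3. **The cocenter.** For $\mathcal P=\varnothing$, it says that the $T_{w_{\mathcal O}}$ form a basis of $H/[H,H]$. Thus class polynomials are well defined for all Coxeter groups and all parameters. The proof does not use [HS].

The invertibility of $\mu_s$ cannot be dropped: the cocenter in type $A_2$ has torsion over $\mathbb Z[q]$ [HS, §1.1].

### 1.3. Method

We prove spanning in §3. For independence, we regard $H$ as a deformation of the group algebra. We then show that every linear dependence among the defining relations of $M$ lifts from the group algebra to $H$.

These dependences have two essential sources: commuting pairs in $W$ (§§4–5), and two destabilizations of the same element (§6). We lift both using the Artin group. Applications are in §7.

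**Until the end of §6, $S$ is finite.** The passage to infinite $S$ is made there.

## 2. Preliminaries

### 2.1. Roots and weights

Let $V$ be the real vector space with basis $\{\alpha_s,\omega_s:s\in S\}$ and symmetric bilinear form
$$(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st}),\qquad(\omega_s,\alpha_t)=\delta_{st},\qquad(\omega_s,\omega_t)=0.$$
The formula $s(v)=v-(v,\alpha_s)\alpha_s$ defines an action of $W$ preserving the form. Indeed, when $m_{st}<\infty$ the span of $\alpha_s,\alpha_t$ is positive definite, so the relation $(st)^{m_{st}}=1$ can be checked on that span.

Put
$$V_K=\operatorname{span}\{\alpha_s:s\in K\},\qquad \omega_K=\sum_{s\notin K}\omega_s.$$
Then $V_S$ is the geometric representation. Let $\Phi$ be its root system and let $\Phi_K=\Phi\cap V_K$. Let $\rho(w)$ be the codimension in $V$ of the fixed space $V^w$. This is a class function on $W$.

**Lemma 2.** *Let $K,L\subset S$.*

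(a) *The stabilizer of $\omega_K$ is $W_K$.*

(b) *$(\omega_K,g\omega_L)\le0$ for every $g\in W$.*

(c) *If $\gamma$ is a positive root, then $(\gamma,\omega_L)$ is either $0$ or at least $1$.*

(d) *If $a\in W_K$ and $r\in S\setminus K$, then $V^{ar}=V^a\cap V^r$ and $\rho(ar)=\rho(a)+1$.*

*Proof.* (a) The group $W_K$ fixes $\omega_K$. The linear form $(\omega_K,\cdot)$ on $V_S$ has stabilizer exactly $W_K$ [Hu, 5.13].

(b) If $\ell(sg)>\ell(g)$, then $g^{-1}\alpha_s$ is positive and $sg\omega_L=g\omega_L-(\omega_L,g^{-1}\alpha_s)\alpha_s$. By induction, $\omega_L-g\omega_L$ is a nonnegative combination of simple roots. Now use $(\omega_K,\omega_L)=0$.

(c) It suffices to show that every nonzero coefficient of a positive root is at least $1$. In rank two the coefficients are nonnegative integers or numbers $\sin(j\pi/m)/\sin(\pi/m)$ with $0\le j\le m$, so this holds.

In general, the usual proof of positivity [Hu, 5.4] writes a positive root $g\alpha_s$, with $g\ne1$, as $c\,v\alpha_s+c'\,v\alpha_t$. Here $\ell(v)<\ell(g)$, the roots $v\alpha_s$ and $v\alpha_t$ are positive, and $c\alpha_s+c'\alpha_t$ is a positive root of rank two. Induction on $\ell(g)$ finishes the proof.

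(d) If $arv=v$, then $rv-v=a^{-1}v-v$ lies in $\mathbb R\alpha_r\cap V_K=0$. This gives the first assertion. The second follows because $V^r$ is a hyperplane and $\omega_K\in V^a\setminus V^r$. ∎

### 2.2. The Artin group

Let $\mathfrak B$ be the Artin group of $(W,S)$, with generators $\sigma_s$. Let $\sigma_w$ be the positive lift of a reduced word for $w$, and let $\mathfrak B_K=\langle\sigma_s:s\in K\rangle$. There are homomorphisms $\mathfrak B\to W$ and $\mathfrak B\to H^\times$. The second sends $\sigma_w$ to $T_w$ and maps $\mathfrak B_K$ into $H_K$.

We use two standard facts about the shortest element $d$ of a double coset $W_KdW_L$ [AB, §2.3]. First, every element of the double coset can be written $udv$ with $u\in W_K$, $v\in W_L$ and lengths adding. Second, Kilmoyer's formula holds:
$$W_K\cap dW_Ld^{-1}=W_{K\cap dLd^{-1}}.$$

**Lemma 3.** *Let $g\in W$, $r,t\in S$ and $K,L\subset S$.*

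(a) *If $gtg^{-1}=r$, then $\sigma_g\sigma_t\sigma_g^{-1}=\sigma_r$.*

(b) *If $g^{-1}rg\in W_L$, then $\sigma_g^{-1}\sigma_r\sigma_g\in\mathfrak B_L$. If moreover $g$ is shortest in $gW_L$, then $g^{-1}rg\in L$.*

(c) *If $gtg^{-1}\in W_K$, then $\sigma_g\sigma_t\sigma_g^{-1}\in\mathfrak B_K$.*

(d) *Every element of $W_K\cap gW_Lg^{-1}$ has a lift in $\mathfrak B_K\cap\sigma_g\mathfrak B_L\sigma_g^{-1}$.*

*Proof.* (a) If $\ell(gt)>\ell(g)$, then $\sigma_g\sigma_t=\sigma_{gt}=\sigma_{rg}=\sigma_r\sigma_g$. Otherwise apply this case to $gt$ and use $\sigma_g=\sigma_{gt}\sigma_t$.

(b) Write $g=dv$, with $d$ shortest in $gW_L$ and $v\in W_L$. Then $rd=dr'$ for some $r'\in W_L$, and $\ell(d)+\ell(r')=\ell(rd)\le\ell(d)+1$. Hence $r'\in L$. By (a), $\sigma_g^{-1}\sigma_r\sigma_g=\sigma_v^{-1}\sigma_{r'}\sigma_v$.

(c) Write $g=ud$, with $d$ shortest in $W_Kg$ and $u\in W_K$. As in (b), $t'=dtd^{-1}$ lies in $K$, and $\sigma_g\sigma_t\sigma_g^{-1}=\sigma_u\sigma_{t'}\sigma_u^{-1}$.

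(d) Write $g=udv$ as above and put $I=K\cap dLd^{-1}$. Then $W_K\cap gW_Lg^{-1}=uW_Iu^{-1}$, which is the image of $\sigma_u\mathfrak B_I\sigma_u^{-1}\subset\mathfrak B_K$. By (a), $\mathfrak B_I\subset\sigma_d\mathfrak B_L\sigma_d^{-1}$. Hence $\sigma_u\mathfrak B_I\sigma_u^{-1}\subset\sigma_g\mathfrak B_L\sigma_g^{-1}$. ∎

The next lemma moves a destabilization into any parabolic subgroup that contains the element.

**Lemma 4.** *Let $a\in W_K$ and $r\in S\setminus K$. Suppose that $g^{-1}(ar)g\in W_J$, where $g$ is shortest in $gW_J$. Then $r'=g^{-1}rg$ lies in $J$, and there is $K'\subset J\setminus\{r'\}$ such that*
$$g^{-1}ag\in W_{K'},\qquad\sigma_g\mathfrak B_{K'}\sigma_g^{-1}\subset\mathfrak B_K.$$

*Proof.* The element $ar$ fixes $g\omega_J$. By Lemma 2(d), so do $a$ and $r$. Thus both lie in $gW_Jg^{-1}$, and $r'\in J$ by Lemma 3(b).

Since $g$ is shortest in $gW_J$, we can write $g=ud$ with lengths adding, where $u\in W_K$ and $d$ is shortest in $W_KgW_J$. Put $K'=J\cap d^{-1}Kd$. Kilmoyer's formula gives $g^{-1}ag\in W_{K'}$, and Lemma 3(a) gives the inclusion of Artin subgroups. Finally $r'\notin K'$, since $gW_{K'}g^{-1}\subset W_K$ and $r\notin W_K$. ∎

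## 3. Spanning

We use the following theorem of Marquis [M1, Theorem A]; see also [HS, §1.1]. For every conjugacy class $\mathcal O$ of $W$:

- **(M1)** Every element of $\mathcal O$ can be carried to one of minimal length by steps $w\mapsto sws$ with $s\in S$ and $\ell(sws)\le\ell(w)$.
- **(M2)** Any two elements of minimal length in $\mathcal O$ are joined by a chain of such elements in which consecutive terms $w,w'$, in one order or the other, satisfy $xw=w'x$ and $\ell(xw)=\ell(x)+\ell(w)$ for some $x\in W$.

A nontrivial step $w\mapsto w'$ in (M1) has one of two forms [Hu, 7.2]. Either $w=sw's$ with lengths adding, or $\{w,w'\}=\{sy,ys\}$ with $\ell(y)=\ell(w)-1$.

The following argument with the Bruhat order goes back to He [He].

**Lemma 5.** *Every $w\in W$ has a conjugate $u\le w$ that has minimal length in its class.*

*Proof.* By (M1), it suffices to prove the following. If $w\mapsto w'$ is a step and $u'\le w'$, then $u'$ has a conjugate $u\le w$ with $\ell(u)\le\ell(u')$.

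This is clear if $w'\le w$. By symmetry, the remaining case is $w=sy$, $w'=ys$. If $u'\le y$, take $u=u'$. Otherwise $u'=y's$ with $y'\le y$ and $\ell(u')=\ell(y')+1$, and we take $u=sy'$. ∎

In this section $[h]$ denotes the image of $h$ in $M$. Let $M_{<n}$ be the span of the $[T_y]$ with $\ell(y)<n$.

**Proposition 6.**

(a) *If $w,w'$ have minimal length in the same class, then $[T_w]=[T_{w'}]$.*

(b) *If $w$ does not have minimal length in its class, or if its class is reducible, then $[T_w]\in M_{<\ell(w)}$.*

*Proof.* A step in (M2) gives $T_xT_w=T_{w'}T_x$. Since $T_x$ is invertible, (a) follows.

Length-preserving steps in (M1) preserve $[T_w]$. A length-decreasing step gives
$$[T_w]=[T_sT_{w'}T_s]=\lambda_s[T_{w's}]+\mu_s[T_{w'}].$$
This proves (b) when $w$ does not have minimal length.

Now suppose that $w$ has minimal length in a reducible class $\mathcal O$. Call a pair $(K,r)$ with $r\notin K$ *valid* if $[hT_r]=z_r[h]$ for all $h\in H_K$. The pairs in $\mathcal P$ are valid. Choose a valid pair, with $|K|$ minimal, such that $\mathcal O$ contains an element $ar$ with $a\in W_K$.

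We claim that $\mathcal O$ does not meet $W_K$. Otherwise, Lemma 4 with $J=K$ gives $g$ and $(K',r')$ such that $|K'|<|K|$ and $\mathcal O$ meets $W_{K'}r'$. For $h\in H_{K'}$ we have $T_ghT_g^{-1}\in H_K$. Using Lemma 3(a), we get
$$[hT_{r'}]=[T_ghT_g^{-1}\,T_r]=z_r[h]=z_{r'}[h].$$
So $(K',r')$ is valid, contradicting minimality.

By Lemma 5, there is an element $u\le ar$ of minimal length in $\mathcal O$. The subword property gives $u\in W_K\cup W_Kr$. By the claim, $u=a'r$ with $a'\in W_K$. Therefore
$$[T_w]=[T_u]=z_r[T_{a'}]\in M_{<\ell(w)}.\qquad∎$$

Induction on length now gives every assertion of Theorem 1 except linear independence.

## 4. Lifting commuting elements

We first need a decomposition into a finite part and a straight part. Such decompositions are due to He–Nie [HN] in affine type and to Marquis [M2, §8] in general. We include a proof of the form that we use.

**Lemma 7.** *Every conjugacy class contains an element $w=ux$ with the following properties, for some $J\subset S$ with $W_J$ finite.*

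(i) *$u\in W_J$, and $x$ permutes $\{\alpha_s:s\in J\}$.*

(ii) *For every root $\gamma$, the sign of $x^i\gamma$ changes at most once as $i$ runs through $\mathbb Z$.*

(iii) *$w$ fixes no nonzero vector of $V_J$.*

*Proof.* Let $X$ be the Davis complex, with fundamental chamber $D$. We use these standard facts.

- $X$ is CAT(0), and $W$ acts properly and cocompactly by isometries. The stabilizer of a point of $D$ is a finite standard parabolic subgroup [D].
- Each element of $W$ either fixes a point or translates a geodesic line [BH, II.6].
- A wall that contains two points of a geodesic line contains the whole line [N, Lemma 3.4].

We first obtain (i) and (ii). If $w$ fixes a point, conjugate it into a finite $W_J$ and take $x=1$.

Otherwise let $Y$ be a line translated by $w$. There are countably many walls, so we can choose $p\in Y$ such that every wall through $p$ contains $Y$. The points $w^ip$ have the same property. After conjugating, assume that $p\in D$, with stabilizer $W_J$. The walls containing $Y$ are then exactly those of $\Phi_J$, so $w$ preserves $\Phi_J$.

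Write $w=ux$, with $u\in W_J$ and $x$ shortest in $W_Jw$. Then $x$ preserves the positive roots of $\Phi_J$. This gives (i), and gives (ii) for $\gamma\in\Phi_J$.

We also have $w^ip=x^ip\in x^iD$ for all $i$. The wall of a root outside $\Phi_J$ avoids these points and meets $Y$ at most once. It therefore separates at most one consecutive pair of the chambers $x^iD$. This proves (ii).

Now choose $w=ux$ in the class satisfying (i) and (ii) with $|J|$ minimal. Suppose that $w$ fixes $0\ne v\in V_J$. Conjugation by $W_J$ preserves the coset $W_Jx$, so we may assume that $(v,\alpha_s)\ge0$ for all $s\in J$. Then $v$ and $xv$ both lie in the closed fundamental chamber of the finite group $W_J$, and $u(xv)=v$. It follows that $xv=v$ and $u\in W_{J'}$, where
$$J'=\{s\in J:(v,\alpha_s)=0\}\subsetneq J.$$
Since $x$ fixes $v$, it permutes the simple roots of $J'$. This contradicts minimality and proves (iii). ∎

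**Proposition 8.** *Every conjugacy class contains an element $w$ with the following property. For each $c$ in the centralizer $Z_W(w)$, there are integers $m\ge0$ and $N\ge1$ such that $\sigma_{w^mc^N}$ commutes with $\sigma_w$.*

*Proof.* Take $w=ux$ as in Lemma 7. We claim that
$$\Phi_J=\{\gamma\in\Phi:\text{the }\langle w\rangle\text{-orbit of }\gamma\text{ is finite and has sum }0\}.\tag{1}$$
The inclusion $\subset$ follows from (iii).

Conversely, let $\gamma\notin\Phi_J$ have a finite orbit. We have $w^i\in W_Jx^i$, and $W_J$ preserves the signs of roots outside $\Phi_J$. Thus $w^i\gamma$ and $x^i\gamma$ have the same sign. This sign is periodic in $i$ and changes at most once, so it is constant. The orbit sum is therefore nonzero, which proves (1).

Let $c\in Z_W(w)$. By (1), $c$ permutes the finite set $\Phi_J$. Choose $N\ge1$ such that $c^N$ and $x^N$ fix $\Phi_J$ pointwise. Both then centralize $W_J$. In particular, $c^N$ commutes with $x=u^{-1}w$. Also $w^m=x^m$ whenever $N|W_J|$ divides $m$.

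Counting sign changes and using (ii) gives $\ell(x^m)=m\ell(x)$ for $m\ge0$. The sequence of integers
$$\ell(x^mc^N)-m\ell(x)\qquad(m\ge0)$$
is therefore bounded below by $-\ell(c^N)$. It is nonincreasing, so it is eventually constant.

Take a sufficiently large multiple $m$ of $N|W_J|$, and put $y=x^mc^N=w^mc^N$. Then $xy=yx$ and $\ell(xy)=\ell(x)+\ell(y)$, so $\sigma_y$ commutes with $\sigma_x$. Since $y$ centralizes $J$, Lemma 3(a) shows that $\sigma_y$ commutes with $\sigma_u$. Finally, $\sigma_w=\sigma_u\sigma_x$ by (i). ∎

## 5. The cocenter has no torsion

Let $\Bbbk=\mathbb Q(\xi_s,\eta_s,z_s)$, with three independent indeterminates for each conjugacy class of simple reflections. Until the final paragraphs of §6, we work over the discrete valuation ring
$$R=\Bbbk[\hbar]_{(\hbar)},\qquad\text{with}\quad\lambda_s=\hbar\xi_s,\quad\mu_s=1+\hbar\eta_s.\tag{2}$$
A bar denotes reduction modulo $\hbar$. Thus $\bar H=\Bbbk W$.

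For an $R$-linear map $d:F\to G$, call an element of $\bar F$ **liftable** if it is the reduction of an element of $\ker d$. The liftable elements form a subspace of $\ker\bar d$. We use the standard criterion for flatness by lifting relations.

**Lemma 9.** *If $G$ is torsion-free and every element of $\ker\bar d$ is liftable, then $\operatorname{coker}d$ is torsion-free.*

*Proof.* Suppose that $\hbar g=d(f)$. Then $\bar f\in\ker\bar d$, so $f=f_0+\hbar f_1$ with $d(f_0)=0$. Hence $\hbar g=\hbar\,d(f_1)$, and $g=d(f_1)$. ∎

**Proposition 10.** *The $R$-module $C=H/[H,H]$ is torsion-free.*

*Proof.* We apply Lemma 9 to
$$\partial:H\otimes_RH\to H,\qquad h\otimes h'\mapsto hh'-h'h.$$
Let $\Lambda$ be the space of liftable elements, and write $\equiv$ for congruence modulo $\Lambda$. The calculation follows the usual description of the first Hochschild homology of a group algebra by centralizers [Bu].

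The elements $E(v,g)=gv\otimes g^{-1}$, for $v,g\in W$, form a basis of $\Bbbk W\otimes\Bbbk W$. They satisfy
$$\bar\partial E(v,g)=gvg^{-1}-v.$$
The kernel of $\partial$ contains every element $h_1h_2\otimes h_3-h_1\otimes h_2h_3+h_3h_1\otimes h_2$. Taking for $h_1,h_2,h_3$ lifts of $g'gv$, $g^{-1}$, $g'^{-1}$ gives
$$E(v,g'g)\equiv E(v,g)+E(gvg^{-1},g').\tag{3}$$

In each conjugacy class choose $w$ as in Proposition 8. By (3), the map $c\mapsto E(w,c)$ is additive on $Z_W(w)$ modulo $\Lambda$.

If $\sigma_y$ commutes with $\sigma_w$, then $E(w,y)$ lifts to $T_yT_w\otimes T_y^{-1}\in\ker\partial$. This applies to $y=w$, and to the element $y=w^mc^N$ of Proposition 8. Hence $NE(w,c)\equiv0$. Since $\Bbbk$ has characteristic zero,
$$E(w,c)\equiv0\qquad\text{for all }c\in Z_W(w).$$
By (3), the residue of $E(w,g)$ modulo $\Lambda$ therefore depends only on $gwg^{-1}$.

For each conjugate $v$ of $w$, choose $g_v$ with $g_vwg_v^{-1}=v$. Another application of (3) gives
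$$E(v,g)\equiv E(w,gg_v)-E(w,g_v).$$
So $(\Bbbk W\otimes\Bbbk W)/\Lambda$ is spanned by the $E(w,g_v)$, where $w$ runs through our representatives and $v\ne w$ runs through the conjugates of $w$. Their images $v-w$ under $\bar\partial$ are linearly independent. Thus $\ker\bar\partial=\Lambda$. ∎

## 6. Linear independence

In this section $[h]$ denotes the image of $h$ in $C$. We use elements of $\mathfrak B$ to denote their images in $H$. Put
$$F=\bigoplus_{(K,r)\in\mathcal P}H_K,$$
and write $\langle h\rangle_{K,r}$ for the element $h$ in the summand $(K,r)$. Then $M$ is the cokernel of
$$d:F\to C,\qquad d\langle h\rangle_{K,r}=[hT_r]-z_r[h].$$
Let $\Lambda\subset\bar F$ now be the space of liftable elements for $d$.

The space $\bar C$ has the conjugacy classes as a basis. The space $\bar F$ has a basis of elements $\langle a\rangle_{K,r}$ with $a\in W_K$, which we call **arrows**. The **source** of this arrow is the class of $ar$, and its **target** is the class of $a$. Thus $\bar d$ sends it to its source minus $z_r$ times its target.

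The sources are exactly the reducible classes. By Lemma 2(d), $\rho$ drops by one along each arrow. Let $\bar F_n$ be the span of the arrows whose source has $\rho\le n$. Then $\bar F_0=0$.

**Proposition 11.** *If two arrows have the same source $\mathcal O$, then their difference lies in $\Lambda+\bar F_{\rho(\mathcal O)-1}$.*

*Proof.* Let the arrows be $\langle a\rangle_{K,r}$ and $\langle b\rangle_{L,t}$. Since $bt$ is conjugate to $tb$, there is $g\in W$ with
$$w:=ar=g(tb)g^{-1}.\tag{4}$$
Put $e=\omega_K$, $f=g\omega_L$, $\alpha=\alpha_r$ and $\beta=g\alpha_t$. Then
$$w^{-1}e=e-\alpha,\qquad wf=gt\omega_L=f-\beta.$$
For $i\in\mathbb Z$ set $\kappa_i=(e,w^if)$ and $p_i=(\alpha,w^if)$. These formulas give
$$p_i=\kappa_i-\kappa_{i+1},\qquad p_0=(e,\beta).\tag{5}$$

By Lemma 2(b), every $\kappa_i$ is at most $0$. By Lemma 2(c), every nonzero $p_i$ has absolute value at least $1$. If all $p_i$ were positive, or all were negative, then (5) would make $(\kappa_i)_{i\in\mathbb Z}$ unbounded above. So there is an $i$ with $p_i=0$ or $p_ip_{i+1}<0$.

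Replacing $g$ by $w^ig$ preserves (4) and shifts the indices. We may therefore assume that $i=0$.

**Case 1: $p_0p_1<0$.** We have
$$p_0=(g^{-1}\alpha,\omega_L),\qquad p_1=(tg^{-1}\alpha,\omega_L).$$
So $t$ changes the sign of the root $g^{-1}\alpha$, which forces $g^{-1}\alpha=\pm\alpha_t$. Hence $r=gtg^{-1}$, and in particular $z_r=z_t$.

Put $y=rg$. By (4),
$$r=yty^{-1},\qquad a=yby^{-1}.$$
Lemma 3(d) gives lifts $\tilde a\in\mathfrak B_K$ of $a$ and $\tilde b\in\mathfrak B_L$ of $b$ with $\tilde a=\sigma_y\tilde b\sigma_y^{-1}$. Lemma 3(a) gives $\sigma_r=\sigma_y\sigma_t\sigma_y^{-1}$. Therefore
$$\langle\tilde a\rangle_{K,r}-\langle\tilde b\rangle_{L,t}\in\ker d,$$
and the difference of the two arrows is liftable.

**Case 2: $p_0=0$.** By (5), $(\alpha,f)=(e,\beta)=0$. Thus $r$ fixes $f$, and the reflection $t'=gtg^{-1}$ fixes $e$. By Lemma 2(a),
$$r\in gW_Lg^{-1},\qquad t'\in W_K.$$
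Together with (4), this gives
$$v:=t'a=gbg^{-1}r\in W_K\cap gW_Lg^{-1}.$$

By Lemma 3(d), $v$ has a lift $\nu\in\mathfrak B_K\cap\sigma_g\mathfrak B_L\sigma_g^{-1}$. By Lemma 3(b) and (c),
$$\sigma_g^{-1}\sigma_r\sigma_g\in\mathfrak B_L,\qquad\theta:=\sigma_g\sigma_t\sigma_g^{-1}\in\mathfrak B_K.$$
We can therefore form the following element of $F$:
$$\zeta=\langle\theta\nu\rangle_{K,r}-\langle\sigma_g^{-1}\nu\sigma_r\sigma_g\rangle_{L,t}+z_r\langle\sigma_g^{-1}\nu\sigma_g\rangle_{L,t}-z_t\langle\nu\rangle_{K,r}.$$
Conjugation by $\sigma_g$ does not change images in $C$, so
$$\begin{aligned}
d\zeta={}&\big([\theta\nu\sigma_r]-z_r[\theta\nu]\big)-\big([\nu\sigma_r\theta]-z_t[\nu\sigma_r]\big)\\
&+z_r\big([\nu\theta]-z_t[\nu]\big)-z_t\big([\nu\sigma_r]-z_r[\nu]\big)=0.
\end{aligned}$$
The reduction of $\zeta$ is
$$\bar\zeta=\langle a\rangle_{K,r}-\langle b\rangle_{L,t}+z_r\langle g^{-1}vg\rangle_{L,t}-z_t\langle v\rangle_{K,r}.$$
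The sources of the last two arrows are the classes of $vt'$ and $vr$. These are the classes of $a$ and $b$, on which $\rho$ equals $\rho(\mathcal O)-1$. This proves the proposition. ∎

We conclude by the familiar argument of the diamond lemma.

**Lemma 12.** *If $\varphi\in\bar F$ and $\bar d\varphi$ is a linear combination of primitive classes, then $\varphi\in\Lambda$. In particular $\bar d\varphi=0$.*

*Proof.* Suppose that $\varphi\in\bar F_n$, and use induction on $n$. The case $n=0$ is trivial.

Let $\mathcal O$ be a reducible class with $\rho(\mathcal O)=n$. It is not the target of an arrow in $\bar F_n$. Its coefficient in $\bar d\varphi$ is therefore the sum of the coefficients in $\varphi$ of the arrows with source $\mathcal O$. By hypothesis this sum is zero.

So, modulo $\bar F_{n-1}$, the element $\varphi$ is a combination of differences of arrows with a common source. By Proposition 11, $\varphi\in\Lambda+\bar F_{n-1}$. Since $\bar d$ vanishes on $\Lambda$, the induction hypothesis applies. ∎

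### Proof of Theorem 1

*Over $R$.* Lemma 12 shows that $\ker\bar d=\Lambda$. By Proposition 10 and Lemma 9, $M$ is torsion-free. Lemma 12 also shows that the primitive classes are linearly independent in $\bar M=\operatorname{coker}\bar d$.

Suppose there were a nontrivial relation in $M$ among the $T_{w_{\mathcal O}}$ with $\mathcal O$ primitive. Since $M$ is torsion-free, we could divide it by a power of $\hbar$ so that some coefficient is a unit. Reducing modulo $\hbar$ would give a nontrivial relation in $\bar M$. So these elements are linearly independent over $R$.

*Over any ring.* Let $A_0=\mathbb Z[\lambda_s,\mu_s^{\pm1},z_s]$ be the generic parameter ring. Formula (2) embeds $A_0$ in $R$, so our elements are linearly independent over $A_0$. They span by Proposition 6, and hence form a basis. The formation of $M$ commutes with base change, so they form a basis over every $A$.

*Infinite $S$.* For a finite set $I\subset S$, put
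$$\mathcal P_I=\{(K\cap I,r):(K,r)\in\mathcal P,\ r\in I\},$$
and let $M_I$ be the corresponding module for $W_I$. Then $M=\varinjlim M_I$.

Each instance of Proposition 6 involves only finitely many group elements, including conjugators. It therefore holds in $M_I$ for large $I$, and hence in $M$.

A linear relation in $M$ among the $T_{w_{\mathcal O}}$, with $\mathcal O$ primitive, already holds in some $M_I$. The elements $w_{\mathcal O}$ involved have minimal length in distinct classes of $W_I$, and those classes are primitive for $\mathcal P_I$. So the relation is trivial. ∎

## 7. Applications

### 7.1. Unique destabilization

Define *Markov equivalence* on $W$ to be generated by conjugation and by $a\sim ar$ for $(K,r)\in\mathcal P$ and $a\in W_K$.

**Corollary 13.** *Every Markov equivalence class contains exactly one primitive conjugacy class.*

*Proof.* Take $A=\mathbb Z$, $\lambda_s=0$ and $\mu_s=z_s=1$. Then $M$ is the free abelian group on the Markov equivalence classes. Apply Theorem 1. ∎

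### 7.2. The theorem of Geck and Lambropoulou

For the tower of type $B$, the group $W$ consists of the finitely supported signed permutations of $\varepsilon_1,\varepsilon_2,\dots$. Write $W_n=W_{S_n}$.

Every element of $W_ns_n$ sends $\varepsilon_n$ to $\varepsilon_{n+1}$, so it is not diagonal. Conversely, a nondiagonal element has a conjugate in some $W_{n+1}$ that sends $\varepsilon_n$ to $\varepsilon_{n+1}$, and this conjugate lies in $W_ns_n$. So the primitive classes are those of the diagonal elements, one for each number $k\ge0$ of minus signs.

A minimal representative of the $k$-th class is the longest element $w_k$ of type $B_k$, of length $k^2$ [GL, 2.4]. In the notation of [GL], where $t_i'=g_i\cdots g_1tg_1^{-1}\cdots g_i^{-1}$, expanding the inverses gives
$$t_0't_1'\cdots t_{k-1}'=q^{-k(k-1)/2}\,T_{w_k}+(\text{terms of smaller length}).$$
By the length assertion in Theorem 1, this is an invertible triangular change of basis in $M$. Hence the values $\tau(t_0'\cdots t_{k-1}')$ can be prescribed freely and determine a normalized Markov trace. This is [GL, Theorem 4.3].

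### 7.3. Uniqueness under Gomi's condition

**Corollary 14.** *Let $S$ be finite, $A\ne0$ and $\mathcal P=\{(S\setminus\{s\},s):s\in S\}$. The normalized Markov trace is unique if and only if every component of $(W,S)$ is of type $A$.*

*Proof.* By Theorem 1, uniqueness means that $\{1\}$ is the only primitive class. In a product of symmetric groups, every other class contains a nonempty product of distinct simple reflections, and so is reducible.

For the converse, Lemma 4 shows that a primitive class of $W_J$, for Gomi's condition on $W_J$, remains primitive in $W$. If some component is not of type $A$, then the Coxeter graph has an induced subgraph of one of the following three types.

- **$I_2(m)$ with $4\le m\le\infty$.** The reducible classes are those of $s$, $t$ and $st$. So the class of $(st)^2$ is primitive.
- **$\widetilde A_n$ with $n\ge2$.** The proper parabolic subgroups are finite, so only finitely many classes are reducible. There are infinitely many classes of translations.
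- **$D_4$.** The central element $-1$ is primitive. Indeed, suppose that $-1=ar$, where $a$ does not involve $r$, and let $s$ be a neighbour of $r$. The coefficient of $\alpha_r$ in $ar\alpha_s$ equals its coefficient in $r\alpha_s$, which is nonzero. This contradicts $ar\alpha_s=-\alpha_s$. ∎

### 7.4. The tower of type $E$

Take the lattice with orthogonal basis $h,e_1,e_2,\dots$, where $h^2=1$ and $e_i^2=-1$. Let $s_0$ be the reflection in $h-e_1-e_2-e_3$, and let $s_i$ be the reflection in $e_i-e_{i+1}$ for $i\ge1$. In this subsection $S_n=\{s_0,\dots,s_{n-1}\}$, which generates the Coxeter group $W_n$ of type $E_n$. Put
$$W=\bigcup_nW_n,\qquad\mathcal P=\{(S_n,s_n):n\ge3\},\qquad\mathcal E=We_1.$$

**Corollary 15.** *The Markov traces on the tower of type $E$ are freely parametrized by the classes of those $w\in W$ for which $e\cdot we\ne0$ for all $e\in\mathcal E$. There are infinitely many such classes.*

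*Proof.* An element of $W_ns_n$ sends $e_n$ to the orthogonal vector $e_{n+1}$.

Conversely, suppose that $e\cdot we=0$. After conjugating, we may assume that $w\in W_{n+1}$ and $e=e_{n+1}$, with $n\ge3$. The vector $e$ pairs to $1$ with the simple root of $s_n$ and to $0$ with the other simple roots of $W_{n+1}$.

Let $x$ be shortest in $W_nwW_n$, so that $e\cdot xe=0$. Apply the letters of a reduced word for $x$ successively to $e$. Each adds a positive integer multiple of its simple root, because $x$ is shortest in $xW_n$. If $s_n$ occurs $j$ times, then $0=e\cdot xe\ge-1+j$. The word is nonempty and begins and ends with $s_n$, so $x=s_n$. Hence the class of $w$ is reducible.

Finally, an element that acts trivially modulo $2$ is primitive, since $e\cdot we$ is then odd. The Coxeter element of $W_{10}$ has spectral radius greater than $1$ (Lehmer's number), and some positive power of it acts trivially modulo $2$. The positive powers of that element lie in distinct primitive classes. ∎

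**Example.** For $W(E_6)$ with the pairs $(S_n,s_n)$, $n=3,4,5$, the module $M$ has rank $3$.

To see this, recall that $W(E_6)$ acts on the 27 lines of a cubic surface and is transitive on ordered pairs of skew lines. So the class of $w$ is primitive exactly when $w$ sends no line to a skew line.

Let $\chi$ be the reflection character and let $\phi(w)$ be the number of fixed lines. The projections of the lines to the root space have squared length $4/3$, and Schur's lemma gives $\sum_e e\cdot we=9-6\chi(w)$. Since $e\cdot we\in\{-1,0,1\}$, the number of lines sent to skew lines is
$$18+6\chi(w)-2\phi(w).$$

If $\phi(w)=0$, this vanishes exactly when $\chi(w)=-3$. That happens on the single class $3A_2$.

If $w$ fixes a line, it is conjugate into $W(D_5)$. This group acts by signed permutations on the ten lines meeting the fixed line, and two distinct lines among these are skew unless they are opposite. So a primitive $w$ is diagonal, with $0$, $2$ or $4$ minus signs. The corresponding pairs $(\chi,\phi)$ are $(6,27)$, $(2,7)$ and $(-2,3)$, which give $0$, $16$ and $0$ lines sent to skew lines.

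The primitive classes are therefore $1$, $4A_1$ and $3A_2$. The normalized Markov traces on $H(E_6)$ with a given $z$ form a family with exactly two free parameters.
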